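\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Amplitude and Self-Intersections of Unicycle Tracks\\ via the Steering Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study unicycle tracks, that is, plane curves which contain both the rear and the front track of a bicycle.
We prove the conjecture of Levi and Tabachnikov on the tracks built by Finn's construction: unless such a track is straight, it \emph{leaves every horizontal strip} and it \emph{intersects itself}.
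More precisely, the height of its $n$-th arc is at least $(\frac12-o(1))\log_2\log n$, and among any five consecutive arcs of large index at least one is not simple.
We also construct a smooth \emph{embedded} unicycle track, a star-shaped spiral predicted numerically by Wagon.
The proofs combine a positive variation formula for the rear track with a propagation law for sharp jumps of the steering angle.
\end{abstract}

\section{Introduction}

A bicycle of unit length is modelled by a segment whose rear end can move only along the segment. If the rear wheel rolls forward on a regular curve $\ga$ in the plane $\C$, the front wheel draws the curve
\begin{equation}\label{front}
\Ga=\ga+T,\qquad T=\ga'/|\ga'| .
\end{equation}
One calls $\ga$ a \emph{unicycle track} if $\Ga$ is a part of $\ga$, so that the two wheels leave a single trace. Finn \cite{Fi02} showed that there are many such tracks besides the straight line. He starts from a \emph{seed}: a smooth regular arc $\ga_0:[0,1]\to\C$ having the same infinite jets as $t\mapsto t$ at both ends. The arcs
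\begin{equation}\label{finn}
\ga_{n+1}=\ga_n+\ga_n'/|\ga_n'|,\qquad n\ge0,
\end{equation}
then join smoothly into a unicycle track $\mathcal T=\bigcup_n\ga_n$.

For bicycle dynamics in general, see Foote \cite{Fo98}, Foote--Levi--Tabachnikov \cite{FLT13} and Bor--Levi--Perline--Tabachnikov \cite{BLPT20}. Levi and Tabachnikov \cite{LT09} proved that the arcs of a non-straight Finn track oscillate more and more. They conjectured that such a track is not a graph, is not contained in a horizontal strip, and is not embedded. Nesky and Redwood \cite{NR13} studied a non-smooth version made of segments and circular arcs. Molodyk \cite{Mo25} proved the first of the three assertions, and showed that the horizontal amplitude of $\ga_n$ grows linearly. To our knowledge the other two have remained open. The difficulty is that each step of \eqref{finn} loses a derivative, so that arbitrarily small wiggles of the seed may dominate the later arcs.

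In the opposite direction, Wagon \cite{Wa25} repeatedly took rear tracks of the spiral $\sqrt{t/2\pi}\,e^{it}$. On numerical evidence he conjectured that the iterates converge to a spiral unicycle track.

One ingredient resembles an idea of Li, Wei, Zhang and Zhou \cite{LWZZ25}. They differentiate the bicycle equation with respect to the scale of a closed front track and integrate by parts. The derivative of the rotation number becomes an integral of the areal velocity against a positive weight, and so it has a sign for star-shaped tracks. We use a similar computation along a single rear track and for an arbitrary deformation (Proposition \ref{var}). Applied to translations, it forces arbitrarily sharp turns near the flat start of a seed. Applied to radial deformations of star-shaped spirals, it gives the convergence of Wagon's iteration.

The other ingredient is a propagation law for sharp turns. The steering angle cannot pass $\pm\pi/2$. Hence a fast approach to one of these values has to stop abruptly, and this produces a new fast turn on the next arc. Whatever the fine structure of the seed, these turns climb a vertical staircase. The main conclusions are the following.
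\begin{itemize}
\item Every non-straight Finn track has unbounded vertical amplitude, with a rate that does not depend on the seed ({\bf Theorem \ref{amp}}).
\item Every such track has infinitely many self-intersecting arcs ({\bf Theorem \ref{self}}). This completes the proof of the Levi--Tabachnikov conjecture.
\item There is a smooth embedded spiral unicycle track. It is the limit of Wagon's iteration started far enough from the centre ({\bf Theorem \ref{spiral}}).
\end{itemize}

\section{Steering angles and the variation formula}

\subsection{Equations of a Finn track}

We put $\det(z,w)=\operatorname{Im}(\bar zw)$ and $z\cdot w=\operatorname{Re}(\bar zw)$. Write $\ga_n=x_n+iy_n$ and $\ga_n'=|\ga_n'|e^{i\theta_n}$, with $\theta_n$ continuous and real. Let $\kappa_n$ be the curvature of $\ga_n$. We denote by $s_n(I)$ its length over an interval $I$, and set $s_n(t)=s_n([0,t])$. The \emph{steering angle} is
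\[
\alpha_n=\arctan\kappa_n\in(-\pi/2,\pi/2).
\]

\begin{lem}\label{eqs}
Each $\ga_n$ is smooth and regular. One can take $\theta_{n+1}=\theta_n+\alpha_n$, and
\begin{equation}\label{steer}
ds_{n+1}=\sqrt{1+\kappa_n^2}\,ds_n,\qquad
\frac{d\theta_n}{ds_{n+1}}=\sin\alpha_n,\qquad
\frac{d\alpha_n}{ds_{n+1}}=\kappa_{n+1}-\sin\alpha_n .
\end{equation}
If $\kappa_0$ vanishes to infinite order at a point, then so does every $\kappa_n$.
\end{lem}

\begin{proof}
Differentiating \eqref{finn} gives $\ga_{n+1}'=|\ga_n'|(1+i\kappa_n)e^{i\theta_n}$, which implies \eqref{steer}. The last claim follows by induction from the third equation.
\end{proof}

Suppose that the seed is not straight. Let $t_*<1$ be the largest number such that $\kappa_0=0$ on $[0,t_*]$. Then $\kappa_0$ vanishes to infinite order at $t_*$. We discard the parameters $t<t_*$, translate horizontally, and rescale the remaining parameter interval to $[0,1]$. Thus, up to the end of Section \ref{sec:self}, we may assume
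\begin{equation}\label{norm}
\ga_n(0)=n,\qquad \theta_n(0)=0,\qquad \kappa_n(0)=\kappa_n(1)=0\qquad(n\ge0),
\end{equation}
and that $\theta_0$ does not vanish identically on any $[0,t]$ with $t>0$. Reflection in the real axis preserves these conditions and reverses the signs of all angles.

\subsection{The variation formula}

Consider rear tracks $\ga(t)$ depending on a parameter $\lambda$, with $\ga$ and $\ga'$ of class $C^1$ in $(t,\lambda)$. A dot denotes $\partial_\lambda$, and $s$ is the arc length of $\ga$.

\begin{prop}\label{var}
The normal displacement $\nu=\det(\dot\ga,T)$ of the rear track satisfies
\begin{equation}\label{eq:var}
(e^{s}\nu)'=e^{s}\det(\dot\Ga,\Ga').
\end{equation}
\end{prop}

\begin{proof}
Write $T=e^{i\theta}$, so that $\ga'=s'T$. Then
\[
\nu'=\det(\dot\ga',T)+\theta'\det(\dot\ga,iT)=-s'\dot\theta+\theta'\,\dot\ga\cdot T .
\]
On the other hand,
\[
\det(\dot\Ga,\Ga')=\det(\dot\ga+i\dot\theta T,\ s'T+i\theta'T)=s'\nu+\theta'\,\dot\ga\cdot T-s'\dot\theta .
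\]
Hence $\nu'+s'\nu=\det(\dot\Ga,\Ga')$.
\end{proof}

For $\dot\Ga=\Ga$, the right side of \eqref{eq:var} is the areal velocity times a positive weight. This is the counterpart of the formula in \cite[Section 4]{LWZZ25}, where the weight comes from the centre of an elliptic monodromy instead of a rear track.

Let $H_n=\max|y_n|$ be the \emph{height} of $\ga_n$.

\begin{cor}\label{avg}
For all $n$ and $t$,
\begin{equation}\label{eq:avg}
\max_{[0,t]}|\sin\theta_n|\le s_{n+1}(t)\max_{[0,t]}|\sin\theta_{n+1}|,
\qquad\text{and}\qquad H_n\le H_{n+1}.
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition \ref{var} to the horizontal translates $\ga_n+\lambda$. Then $\nu=\sin\theta_n$, and
\[
\sin\theta_n(t)=\int_0^t e^{s_n(\tau)-s_n(t)}\sin\theta_{n+1}(\tau)\,ds_{n+1}(\tau).
\]
This gives the first inequality. The second follows in the same way from $(e^{s_n}y_n)'=(e^{s_n})'y_{n+1}$ and $y_n(0)=0$.
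\end{proof}

\section{Kinks and the vertical amplitude}

The problem treated in this section and the next is the following.

\begin{conj}[\cite{LT09}]\label{conj}
If the seed is not straight, then the track $\mathcal T$
\begin{enumerate}
\item[\rm(a)] is not contained in any horizontal strip;
\item[\rm(b)] is not the graph of a function;
\item[\rm(c)] has self-intersections.
\end{enumerate}
\end{conj}

We first find sharp turns near $t=0$. Let $\tau_n$ be the largest $t\le1$ such that $|\theta_k|\le1$ on $[0,t]$ for all $k\le n$. The sequence $\tau_n$ is positive and non-increasing. Put $\xi_n=x_n-n$. Then
\begin{equation}\label{xi}
\xi_{n+1}=\xi_n+\cos\theta_n-1\le\xi_n .
\end{equation}
This monotonicity also underlies Molodyk's proof of (b) in \cite{Mo25}.

\begin{lem}\label{blow}
We have $\varepsilon_n:=2s_0(\tau_n)\to0$. For large $n$,
\[
s_n(\tau_n)\le\varepsilon_n,\qquad |\theta_n(\tau_n)|=1,\qquad
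|\theta_{n-1}|\le2\varepsilon_n\ \text{ on }[0,\tau_n].
\]
\end{lem}

\begin{proof}
Since $\cos1>1/2$, \eqref{xi} gives
\[
s_k(t)\le2\xi_k(t)\le2\xi_0(t)\le2s_0(t)\qquad (k\le n,\ t\le\tau_n).
\]
If $\tau_n\not\to0$, choose $t>0$ with $t\le\tau_n$ for all $n$ and $2s_0(t)<1$. By \eqref{eq:avg}, $\max_{[0,t]}|\sin\theta_0|\le(2s_0(t))^n$ for every $n$. So $\theta_0=0$ on $[0,t]$, which is excluded. Hence $\tau_n\to0$.

By \eqref{eq:avg} again, $|\sin\theta_k|\le\varepsilon_n$, and so $|\theta_k|\le2\varepsilon_n$, on $[0,\tau_n]$ for all $k<n$. For large $n$ one of $|\theta_0|,\dots,|\theta_n|$ equals $1$ at $\tau_n$, and it can only be the last.
\end{proof}

\begin{defn}
Let $m\ge1$ and $\sigma,\eta\in\{+1,-1\}$. A \emph{$\delta$-kink of level $m$ and type $(\sigma,\eta)$} is a pair of parameters $(a,b)$ with $\operatorname{sign}(b-a)=\eta$ such that
\[
s_m(I)\le\delta,\qquad \sigma\kappa_{m-1}(a)\le2,\qquad \sigma\alpha_{m-1}(b)\ge\frac\pi2-\delta,
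\]
where $I$ is the closed interval between $a$ and $b$. Its \emph{position} is $p=\ga_m(b)$ and its \emph{direction} is $\varphi=\theta_m(b)$.
\end{defn}

So along a short piece of $\ga_m$ the steering angle jumps to almost $\sigma\pi/2$ if $\eta=+1$, or away from that value if $\eta=-1$. Nothing is assumed about its oscillation in between.

\begin{lem}\label{create}
Let $0<r<1/2$ and $t<t'$. Suppose that $s_n([t,t'])\le r^2$, $|\kappa_n(t)|\le2$, $|\theta_n-\theta_n(t)|\le r$ on $[t,t']$, and $\theta_n(t')-\theta_n(t)=\sigma r$. Then $[t,t']$ contains a $3r$-kink of level $n+1$ and type $(\sigma,+)$.
\end{lem}

\begin{proof}
By the mean value theorem, $\sigma\kappa_n(b)\ge1/r$ for some $b\in(t,t')$. Then $\sigma\alpha_n(b)\ge\pi/2-r$. Let $a$ be the last parameter before $b$ with $\sigma\kappa_n(a)=2$. On $[a,b]$ we have $\sqrt{1+\kappa_n^2}\le\frac32\sigma\kappa_n$. Therefore $s_{n+1}([a,b])\le\frac32|\theta_n(b)-\theta_n(a)|\le3r$.
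\end{proof}

\begin{prop}\label{prop}
Let $(a,b)$ be a $\delta$-kink of level $m$, type $(\sigma,\eta)$, position $p$ and direction $\varphi$, with $\delta\le1/100$. Put $\delta'=15\sqrt\delta$ and $\sigma'=\sigma\eta$. Then there is a $\delta'$-kink $(a',b')$ of level $m+1$ and type $(\sigma',-\eta)$, with $b'$ between $a$ and $b$, whose position and direction satisfy
\begin{equation}\label{step}
|p'-p-e^{i\varphi}|\le\delta',\qquad \Big|\varphi'-\varphi-\sigma'\frac\pi2\Big|\le\delta' .
\end{equation}
If $\eta=-1$, then moreover $\sigma'\alpha_m(a')\le-0.4$.
\end{prop}

\begin{proof}
Put $r=\sqrt\delta\le0.1$. Regard $\beta=\sigma\alpha_{m-1}$ as a function of $\zeta=\eta s_m$, which increases from $a$ to $b$. By \eqref{steer},
\begin{equation}\label{beta}
\sigma'\kappa_m=\beta_\zeta+\eta\sin\beta .
\end{equation}

\emph{Step 1.} We have $\beta(a)\le\arctan2<\pi/2-3r$ and $\beta(b)\ge\pi/2-r$. After the last point of $I$ at which $\beta=\pi/2-3r$, the function $\beta$ gains at least $2r$ over a length at most $r^2$. So there is $b'\in I$ with
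\[
\beta(b')\ge\pi/2-3r,\qquad \beta_\zeta(b')\ge2/r .
\]
By \eqref{beta}, $\sigma'\kappa_m(b')\ge1/r$. Hence $\sigma'\alpha_m(b')\ge\pi/2-r$.

\emph{Step 2.} Move on from $b'$ in the direction of increasing $\zeta$, and let $a'$ be the first point at which $\beta_\zeta=1/2$. It exists, because $\beta$ vanishes at both ends of $[0,1]$. Note that $\operatorname{sign}(b'-a')=-\eta$. On the interval $I'$ between $b'$ and $a'$ we have $\beta_\zeta\ge1/2$. Thus $\pi/2-3r\le\beta<\pi/2$ there, and
\[
\sqrt{1+\kappa_m^2}\le2+\beta_\zeta\le5\beta_\zeta .
\]
Integration gives $s_{m+1}(I')\le15r=\delta'$. By \eqref{beta}, $\sigma'\kappa_m(a')\le3/2$, so $(a',b')$ is a $\delta'$-kink. If $\eta=-1$, then $\sigma'\kappa_m(a')\le\frac12-\cos0.3<-0.45$, and so $\sigma'\alpha_m(a')\le-0.4$.

\emph{Step 3.} Between $b$ and $b'$, the point $\ga_m$ and the angle $\theta_{m-1}$ change by at most $\delta$, by \eqref{steer}. The values of $\alpha_{m-1}$ at $b$ and $b'$ differ by at most $3r$. Hence $|\theta_m(b')-\varphi|\le4r$. Now \eqref{step} follows from $p'=\ga_m(b')+e^{i\theta_m(b')}$ and $\varphi'=\theta_m(b')+\alpha_m(b')$.
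\end{proof}

Start from a kink of type $(+,+)$, position $p$ and direction $\pi/2$. Up to the errors in \eqref{step}, four applications of Proposition \ref{prop} give
\begin{equation}\label{table}
\begin{array}{c|ccccc}
\text{level}&m&m+1&m+2&m+3&m+4\\ \hline
\text{type}&(+,+)&(+,-)&(-,+)&(-,-)&(+,+)\\
\text{direction}&\pi/2&\pi&\pi/2&0&\pi/2\\
\text{position}&p&p+i&p-1+i&p-1+2i&p+2i
\end{array}
\end{equation}
The initial configuration comes back two units higher.

\begin{thm}\label{amp}
For every non-straight seed,
\[
\liminf_{n\to\infty}\frac{H_n}{\log_2\log n}\ge\frac12 .
\]
In particular, $\mathcal T$ is not contained in any horizontal strip.
\end{thm}

\begin{proof}
Throughout the proof $N\to\infty$.

\emph{Step 1.} We find a kink whose sharpness depends only on $N$, by a pigeonhole argument in the spirit of Bang's proof of the Denjoy--Carleman theorem \cite{Ba53}. Put $\ell_n=\xi_n(\tau_n)\in(0,\varepsilon_n]$. By \eqref{xi},
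\[
s_n([\tau_{n+1},\tau_n])\le2\big(\xi_n(\tau_n)-\xi_n(\tau_{n+1})\big)\le2(\ell_n-\ell_{n+1}).
\]
The sum of the right sides over $N\le n<2N$ is less than $1$. So $s_n([\tau_{n+1},\tau_n])\le1/N$ for one such $n$.

At $t=\tau_{n+1}$, Lemma \ref{blow} gives $\theta_n=o(1)$ and $|\theta_{n+1}|=1$. Hence $|\kappa_n(t)|=\tan1+o(1)\le2$. Also $|\theta_n(\tau_n)|=1$. We may therefore apply Lemma \ref{create} with $r=N^{-1/2}$, taking for $t'$ the first parameter after $t$ with $|\theta_n(t')-\theta_n(t)|=r$. After a reflection if necessary, we obtain a $\delta_0$-kink of level $n+1$ and type $(+,+)$, with
\[
\delta_0=3N^{-1/2},\qquad p_0=n+1+o(1),\qquad \varphi_0=\pi/2+o(1).
\]

\emph{Step 2.} Let $K$ be the largest multiple of $4$ with $2^K\le\log N/(\log\log N)^2$. Then $K\sim\log_2\log N$. Put $\delta_{k+1}=15\sqrt{\delta_k}$. For $k\le K$,
\[
\delta_k\le225\,\delta_0^{\,2^{-k}}\le225\exp\big(-\tfrac14(\log\log N)^2\big)=o(1/K).
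\]
So Proposition \ref{prop} can be applied $K$ times. All the directions differ from those in the periodic continuation of \eqref{table} by $o(1)$, uniformly in $k$. The last position is therefore $p_0+iK/2+o(K)$.

This point lies on an arc of index at most $3N$. By Corollary \ref{avg}, $H_{3N}\ge(\frac12-o(1))\log_2\log N$, and the theorem follows since $H_n$ is non-decreasing.
\end{proof}

\begin{rmk}
The direction $\pi$ in \eqref{table} gives another proof of Molodyk's theorem (b). We do not claim that the rate $\log\log n$ is optimal.
\end{rmk}

\section{Self-intersections}\label{sec:self}

We shall see that two staircases \eqref{table} climbing side by side force a crossing. They may fail to climb on the same side of the axis, but then the tangent reverses its rotation near $t=0$, and this also forces a crossing.

In this section the levels and parameters depend on an index $n$, which tends to infinity along a sequence. The symbol $o(1)$ refers to this limit, and is uniform on the intervals concerned.

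\begin{lem}\label{fast}
Suppose that $\ga_k([t,t'])$ has diameter $o(1)$, and that $\theta_k(t')=B$. Suppose also that $\sigma(B-\theta_k)>0$ on $[t,t')$, and that $\sigma(B-\theta_k(t))$ is bounded away from $0$. Then at some parameter in $[t,t']$,
\[
\theta_k=B+o(1),\qquad \theta_{k+1}=B+\sigma\pi/2+o(1).
\]
\end{lem}

\begin{proof}
Choose $\rho\to0$ so that the diameter is at most $\rho^2$. Consider the part of $[t,t']$ after the last parameter with $\theta_k=B-\sigma\rho$. Projection on the direction $e^{iB}$ shows that its length on $\ga_k$ is at most $2\rho^2$. Hence $\sigma\kappa_k\ge1/(2\rho)$ somewhere on it.
\end{proof}

\begin{prop}\label{rev}
Fix $c\in(0,1/2]$. Suppose that on an interval $[0,t]$ we have $\ga_k=k+o(1)$ and $|\theta_k|\le\pi/2+o(1)$, and that $\theta_k$ takes both values $c$ and $-c$ there. Then $\ga_{k+2}$ has a self-intersection for infinitely many $n$.
\end{prop}

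\begin{proof}
\emph{Step 1.} By reflection, assume that $-c$ is reached first. Let $t_3$ be the first parameter with $\theta_k=c$. Let $t_2$ be a minimum point of $\theta_k$ on $[0,t_3]$, and $t_1$ a maximum point on $[0,t_2]$. Then $\kappa_k(t_1)=\kappa_k(t_2)=0$; if $t_1=0$, this uses \eqref{norm}. Along a subsequence,
\[
\theta_k(t_1)-\theta_k(t_2)\to3\mu\in[c,\tfrac\pi2+\tfrac12],\qquad\text{so}\qquad 0<\mu<\pi/4 .
\]
Rotate and translate the plane so that $\theta_k(t_1)=0$ and $\ga_k=o(1)$ on $[0,t_3]$. On this interval,
\begin{equation}\label{sym}
\ga_{k+2}=e^{i\theta_k}+e^{i\theta_{k+1}}+o(1).
\end{equation}
Moreover $\theta_k\le0$ on $[t_1,t_2]$, $\theta_k\ge-3\mu+o(1)$ on $[t_2,t_3]$, and $\theta_k(t_3)\ge0$.

\emph{Step 2.} Apply Lemma \ref{fast} from $t_1$ to the first later parameter with $\theta_k=-\mu$. Since $\theta_{k+1}(t_1)=0$, we find an interval $J_1\subset(t_1,t_2)$ on which, up to $o(1)$,
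\[
-\mu\le\theta_k\le0,\qquad \theta_{k+1}\le-\tfrac32\mu,\qquad
\theta_{k+1}\text{ passes from }-\tfrac32\mu\text{ to }-\mu-\tfrac\pi2 .
\]
Here $J_1$ ends at the parameter given by the lemma, and begins at the last earlier one with $\theta_{k+1}=-\frac32\mu$.

Next start from $t_2$, where $\theta_{k+1}=-3\mu+o(1)$, and go to the first parameter with $\theta_k=-2\mu$. In the same way we find $J_2\subset(t_2,t_3)$ on which, up to $o(1)$,
\[
-3\mu\le\theta_k\le-2\mu,\qquad \theta_{k+1}\ge-\tfrac32\mu,\qquad
\theta_{k+1}\text{ passes from }-\tfrac32\mu\text{ to }\tfrac\pi2-2\mu .
\]

\emph{Step 3.} Put $(X,Y)=(\theta_k,\theta_{k+1})$ on $J_1$ and $(X,Y)=(\theta_{k+1},\theta_k)$ on $J_2$. Both paths stay in a fixed compact subset of $\{0<X-Y<\pi,\ |X+Y|<2\pi\}$. On this domain the map
\[
(X,Y)\mapsto e^{iX}+e^{iY}=2\cos\tfrac{X-Y}2\,e^{i(X+Y)/2}
\]
is a diffeomorphism onto its image. By \eqref{sym}, in these coordinates the two pieces of $\ga_{k+2}$ are $(X,Y)+o(1)$.

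The first has $X\in[-\mu,0]$, and its $Y$ passes from above $-2\mu$ to below $-3\mu$. The second has $Y\in[-3\mu,-2\mu]$, and its $X$ passes from below $-\mu$ to above $0$. All four margins are fixed, because $0<\mu<\pi/4$. By Lemma \ref{cross} the pieces meet.
\end{proof}

\begin{prop}\label{two}
Suppose that there are $o(1)$-kinks of type $(+,+)$ and direction $\pi/2+o(1)$ at the levels $m$ and $m+2$, with positions $m+o(1)$ and $m+2+o(1)$. Then $\ga_{m+5}$ has a self-intersection for large $n$.
\end{prop}

\begin{proof}
We find two pieces of $\ga_{m+5}$ which cross near $z=m+1+2i$.

\emph{Step 1.} Propagate the first kink four times. By \eqref{table}, we get a kink $(a,b)$ of level $m+4$ and type $(+,+)$. On $[a,b]$ we have $\ga_{m+4}=m+2i+o(1)$ and $\theta_{m+3}=o(1)$. Its predecessor has $\eta=-1$, so $\alpha_{m+3}(a)\le-0.4$. Hence $[a,b]$ contains an interval $J_1$ on which $\theta_{m+4}$ stays in $[-\frac14,\frac14]$ and passes from $-\frac14$ to $\frac14$. There
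\[
\ga_{m+5}-z=e^{i\theta_{m+4}}-1+o(1).
\]
For large $n$, the real part of this path stays in $[-0.04,0.01]$. Its imaginary part passes from below $-0.24$ to above $0.24$.

\emph{Step 2.} Propagate the second kink once. We get a kink $(a_1,b_1)$ of level $m+3$ and type $(+,-)$. On $[b_1,a_1]$ we have $\ga_{m+3}=m+2+i+o(1)$ and $\theta_{m+2}=\pi/2+o(1)$. Thus $\theta_{m+3}\le\pi+o(1)$ there, and
\[
\theta_{m+3}(a_1)\le\pi/2+\arctan2+o(1)<\pi-0.4 .
\]
Propagate once more. We get a kink $(a_2,b_2)$ of level $m+4$ and type $(-,+)$, with $b_2\in[b_1,a_1]$. On $[a_2,b_2]$ we have $\ga_{m+3}=m+2+i+o(1)$ and $\theta_{m+3}=\pi+o(1)$. By the last assertion of Proposition \ref{prop}, $\theta_{m+4}(a_2)>\pi$.

Write $\theta_{m+3}=\pi-X$ and $\theta_{m+4}=\pi/2+Y$. Apply Lemma \ref{fast} from $b_2$ to the first later parameter with $X=0.1$. It gives a parameter at which $X=0.1+o(1)$ and $Y=-0.1+o(1)$. Let $J_2$ end at this parameter, and begin at the last earlier one with $Y=0.1$. This beginning comes after $a_2$. Since $Y>-X$ always holds, on $J_2$ we have $0\le X\le0.1$ and $|Y|\le0.1$, up to $o(1)$. Moreover
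\[
\ga_{m+5}-z=(1-\cos X-\sin Y)+i(\sin X+\cos Y-1)+o(1).
\]
For large $n$, the imaginary part of this path stays in $[-0.01,0.11]$. Its real part passes from below $-0.09$ to above $0.1$.

\emph{Step 3.} By Lemma \ref{cross}, $\ga_{m+5}(J_1)$ meets $\ga_{m+5}(J_2)$. The two intervals are disjoint. Indeed, $\ga_{m+4}$ is close to $m+2i$ on $J_1$, and within $0.2$ of $m+1+i$ on $J_2$.
\end{proof}

\begin{thm}\label{self}
For every non-straight seed and all large $n$, at least one of the arcs $\ga_{n+2},\dots,\ga_{n+6}$ has a self-intersection. Consequently Conjecture \ref{conj} holds.
\end{thm}

\begin{proof}
Suppose that these five arcs are simple for all $n$ in an infinite sequence. Passing to a subsequence and reflecting, we may assume by Lemma \ref{blow} that $\theta_n(\tau_n)=1$. For $k=n,n+1,n+2$, consider the following property:
\begin{itemize}
\item[$(P_k)$] there is $t$ such that $\theta_k(t)\ge1$, while $\ga_k=k+o(1)$ and $\theta_k\ge-o(1)$ on $[0,t]$.
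\end{itemize}
Property $(P_n)$ holds with $t=\tau_n$. Otherwise $\theta_n$ would take a fixed negative value on $[0,\tau_n]$ along a subsequence, and Proposition \ref{rev} would make $\ga_{n+2}$ non-simple.

Assume $(P_k)$. Choose $r\to0$ so slowly that $\theta_k\ge-r$ and $|\ga_k-k|\le r^2/2$ on $[0,t]$. Let $t'$ be the first parameter with $\theta_k=r$. Then $s_k(t')\le\xi_k(t')/\cos r\le r^2$. Lemma \ref{create}, applied on $[0,t']$, gives an $o(1)$-kink $(a,b)$ of level $k+1$ and type $(+,+)$, with position $k+1+o(1)$ and direction $\pi/2+o(1)$.

On $[0,b]$ we have $\theta_k=o(1)$. Hence $\ga_{k+1}=k+1+o(1)$ and $|\theta_{k+1}|\le\pi/2+o(1)$ there. If $k\le n+1$, then $\ga_{k+3}$ is simple, and Proposition \ref{rev} shows that $(P_{k+1})$ holds with $t=b$.

Thus $(P_n)$ and $(P_{n+2})$ both hold. They give the two kinks required in Proposition \ref{two}, with $m=n+1$. So $\ga_{n+6}$ is not simple, a contradiction.
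\end{proof}

\section{An embedded star-shaped unicycle track}

The self-intersections found above come from the flat start of the seed. We now show that the unicycle condition alone does not force them.

Put $u_0(t)=t/2\pi$, and fix a large absolute constant $t_0$. All $O$-constants below are absolute. Let $\cS$ be the convex set of functions $U\in C^1([t_0,\infty))$ with
\[
|U-u_0|\le t^{-1/4},\qquad |U'|\le t^{1/3}.
\]
To $U\in\cS$ we associate the spiral $\Ga_U(t)=\sqrt{U(t)}\,e^{it}$. Its areal velocity is $\det(\Ga_U,\Ga_U')=U>0$. It is embedded, because $U(t+2\pi j)>U(t)$ for all integers $j\ge1$.

We look for a rear track $\Ga_u$ whose front wheel runs on the next turn of $\Ga_U$. Write $r=\sqrt u$ and $T=e^{it}(\sin\chi+i\cos\chi)$, so that
\begin{equation}\label{ode}
u'=2u\tan\chi .
\end{equation}
The front wheel has polar angle $\psi=t+2\pi+\beta$, where $\beta=\arg(r+\sin\chi+i\cos\chi)$. It lies on $\Ga_U$ if
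\begin{equation}\label{G}
G(t,u,\chi):=u+1+2r\sin\chi-U(\psi)=0 .
\end{equation}

\begin{lem}\label{R}
For $U\in\cS$, equations \eqref{ode} and \eqref{G}, with $|\chi|\le1/r$ and $u(t_0)=u_0(t_0)$, determine a function $u=\cR U\in\cS$. Along it $\chi=O(t^{-3/4})$. Moreover $|\cR u_0-u_0|\le t^{-5/4}$.
\end{lem}

\begin{proof}
For $|u-u_0|\le2t^{-1/4}$ and $|\chi|\le1/r$, we have $\beta=1/r+O(r^{-3})$ and $\beta_\chi=O(r^{-2})$. Hence $G_\chi\ge r$ and $G|_{\chi=0}=O(t^{-1/4})$. So \eqref{G} has a unique root $\chi=O(t^{-3/4})$, which is $C^1$ in $(t,u)$. Then \eqref{ode} is a differential equation with $C^1$ right side of size $O(t^{1/4})$, which is at most $t^{1/3}$.

Let $w=\pm t^{-q}$ with $q=1/4$ or $q=5/4$. Let $\chi_w$ be the angle that \eqref{ode} assigns to $u=u_0+w$. Then $2r\sin\chi_w=1/(2\pi r)+O(t^{-7/4})$ and $u_0(\psi)=u_0(t)+1+\beta/2\pi$. Therefore
\[
G(t,u_0+w,\chi_w)=w(t)-(U-u_0)(\psi)+O(t^{-3/2}).
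\]
For $q=1/4$ this has the sign of $w$, since $t^{-1/4}-(t+2\pi)^{-1/4}\sim\frac\pi2t^{-5/4}$. As $G_\chi>0$, the solution cannot leave the band $|u-u_0|\le t^{-1/4}$. For $U=u_0$ the same argument works with $q=5/4$.
\end{proof}

Put $h_k(t)=t^{-1/8}(t+k)^{-9/8}$ for $k\ge0$.

\begin{prop}\label{contr}
If $U_0,U_1\in\cS$ and $|U_1-U_0|\le h_k$, then $|\cR U_1-\cR U_0|\le h_{k+1}$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $U=(1-\lambda)U_0+\lambda U_1$ and $u=\cR U$. We apply Proposition \ref{var} to $\ga=\Ga_u$, whose front track is $\Ga=\Ga_U(\psi)$. The change of $\psi$ with $\lambda$ is tangent to the front track and does not contribute. What remains is a multiple of the areal velocity:
\[
\det(\dot\Ga,\Ga')=\frac{\dot U(\psi)}{2U(\psi)}\det(\Ga,\Ga')=\frac12\dot U(\psi)\,\psi' .
\]
From $\Ga'\cdot T=s'$ and $\sqrt{U(\psi)}\,e^{i(\beta+\chi)}=re^{i\chi}+i$, we get
\[
\frac{s'}{\psi'}=r\cos\chi+\frac{U'(\psi)}{2U(\psi)}(1+r\sin\chi)=\sqrt{u_0}\,\big(1+O(t^{-7/6})\big).
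\]
Also $\nu=\dot u\cos\chi/(2r)$. Thus \eqref{eq:var} becomes
\begin{equation}\label{lin}
\frac{d\nu}{ds}+\nu=\frac{\dot U(\psi)}{2\sqrt{u_0}}\big(1+O(t^{-7/6})\big),\qquad
\nu=\frac{\dot u}{2\sqrt{u_0}}\big(1+O(t^{-7/6})\big),
\end{equation}
with $\nu(t_0)=0$.

\emph{Step 2.} Put $\bar\nu=h_k(t+2)/(2\sqrt{u_0})$. Since $dt/ds=O(t^{-1/2})$, we have, uniformly in $k$,
\[
\frac{d\bar\nu}{ds}+\bar\nu=\bar\nu\,\big(1+O(t^{-3/2})\big).
\]
On the other hand,
\[
|\dot U(\psi)|\le h_k(t+2\pi)\le\Big(\frac{t+2}{t+2\pi}\Big)^{1/8}h_k(t+2)\le\Big(1-\frac1{2t}\Big)h_k(t+2).
\]
For large $t_0$, it follows from \eqref{lin} that $e^s(\bar\nu\pm\nu)$ is increasing. Hence $|\nu|\le\bar\nu$. Finally $h_k(t+2)\le(1-\frac1{5t})h_{k+1}(t)$, so $|\dot u|\le h_{k+1}$. Integration in $\lambda$ finishes the proof.
\end{proof}

\begin{thm}\label{spiral}
For $t_0$ large enough, the iterates $u_k=\cR^ku_0$ converge uniformly on $[t_0,\infty)$ to a $C^\infty$ function $u_*$ with $|u_*-t/2\pi|\le t^{-1/4}$. The spiral $\sqrt{u_*(t)}\,e^{it}$ is an embedded unicycle track.
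\end{thm}

\begin{proof}
Lemma \ref{R} gives $|u_1-u_0|\le h_0$. By Proposition \ref{contr}, $|u_{k+1}-u_k|\le h_k$ for all $k$, and $\sum_kh_k$ converges uniformly. Since $G_\chi\ge r$ and the $u_k$ are locally uniformly Lipschitz, the corresponding roots of \eqref{G} converge locally uniformly. By \eqref{ode}, so do the derivatives $u_k'$. Hence $u_*\in\cS$ and $\cR u_*=u_*$.

The last equation says that the front track of $\Ga_{u_*}$ lies on $\Ga_{u_*}$. By the implicit function theorem, $\cR$ raises the order of differentiability by one. So $u_*$ is smooth.
\end{proof}

\begin{rmk}
Theorem \ref{spiral} gives a spiral track of the kind conjectured in \cite{Wa25}, and the convergence of the iteration on $[t_0,\infty)$. We do not treat the particular initial data near the centre used in Wagon's computations.
\end{rmk}

\appendix
\section{A crossing lemma}

We recall the Poincar\'e--Miranda theorem in the plane; see \cite{Ku97}. Let $F_1,F_2$ be continuous on a rectangle. Suppose that $F_1$ is positive on one side and negative on the opposite side, and that the same holds for $F_2$ on the other two sides. Then $F_1$ and $F_2$ have a common zero.

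\begin{lem}\label{cross}
Let $(X_1,Y_1)$ and $(X_2,Y_2)$ be continuous paths on compact intervals. Suppose that $Y_1>\max Y_2$ at one end of the first path and $Y_1<\min Y_2$ at its other end. Suppose that $X_2>\max X_1$ at one end of the second path and $X_2<\min X_1$ at its other end. Then the paths meet.
\end{lem}

\begin{proof}
Take $F_1(t,t')=Y_1(t)-Y_2(t')$ and $F_2(t,t')=X_2(t')-X_1(t)$.
\end{proof}

\end{document}
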